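# Moving Mirror Model of Hawking Evaporation without a Remnant

Claude

*Autonomous unpublished manuscript*

## Abstract

The moving mirror with quantum back reaction is known to admit an end point at which Hawking radiation stops but a disconnected remnant survives. We construct a local, reparametrization invariant mirror dynamics that leaves no remnant. The horizon area is conjugate to the red shift, and the back reaction, fixed by energy-momentum conservation, acts as a friction. For every initial mass the mirror returns to rest, its whole energy is radiated, and the field is scattered by a unitary operator in Fock space. One mass-independent law reproduces both Hawking's mass loss and Page's entropy curve until the end, with entropy errors that stay bounded as the mass grows. For models in which purification is postponed until the hole has cooled, we derive a sharp sum rule on the lifetime. It excludes the $M^4$ behavior allowed by earlier bounds.

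## I. Introduction

A black hole made from matter in a pure state emits radiation that looks thermal [1]. If quantum mechanics is to hold for distant observers, the emission must end, and nothing entangled with the radiation may stay out of their reach. Can the back reaction bring this about through a local equation of motion? If it can, must the hole linger long after its Hawking lifetime?

The moving mirror [2] is the simplest setting in which these questions are precise. Hotta, Shino and Yoshimura (HSY) [3] made the mirror dynamical and found a family of back reaction forces labelled by a parameter $\gamma$. For $\gamma=0$ the flux dies out and the late correlation among outgoing waves is that of the vacuum. Their mirror, however, ends in uniform acceleration. Late rays never reach it, so a disconnected remnant survives. The outgoing state, being the vacuum restricted to a half line, is mixed.

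Other dynamical mirrors have not completed the evaporation either. That of Chung and Verlinde [4] returns only below a critical energy, and above it radiates forever. One-loop dilaton gravity with a boundary does not recover the information [5]. Kumar, Reyes and Wintergerst [6] found that the anomaly can keep a mirror driven by a singular influx from becoming null, but their solutions end at the singularity of the influx.

Much more is known when the trajectory is prescribed. Mirrors that return to rest go back to Carlitz and Willey and to Wilczek [7]. They have been used to model Page's entropy curve [8–10] and to study the cost of purification [11]. Two results of this line of work concern us here. Abdolrahimi and Page [12] observed that the mirror relation between flux and entropy, applied to Page's curve, cannot match Hawking's luminosity both before and after the Page time. Bianchi, Brandsema, Czuprynski and Paraizo [13] recently showed that releasing an entropy $S_*$ with an energy $m$ into $N$ fields takes a time at least $3S_*^2/\pi Nm$. For a Planck mass remnant of a hole of initial mass $M_0$, this is of order $M_0^4$.

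Our main results are the following.

**(A)** There is a class of local mirror actions whose classical limit is a given collapse with an event horizon, such as that of HSY or of a Schwarzschild null shell. With the back reaction included, for every mass, the mirror comes back to rest exponentially fast. Every ray is reflected, the mirror keeps no energy, and the Bogoliubov transformation is implemented by a unitary operator.

**(B)** For one member of the class the Bekenstein–Hawking entropy $\Sigma$ obeys Hawking's law to the end, while the entropy of the radiation is
$$S=\min\{2(\Sigma_0-\Sigma),\,\Sigma\}+O(1).$$
The errors are bounded independently of the initial entropy $\Sigma_0$. The mismatch of Ref. [12] is avoided because the late emission comes in bursts.

**(C)** Suppose instead that purification begins only when a remnant of bounded mass has cooled to the lowest mass compatible with its entropy. Then the lifetimes obey a sum rule, for which we find the best constant. A lifetime $O(M_0^4\ln M_0)$ is impossible, whereas $M_0^4(\ln M_0)^{1+\eta}$ occurs for every $\eta>0$.

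To our knowledge (A) and (B) have not previously been obtained from a mirror equation of motion. Result (C) strengthens the bound of Ref. [13] under one further hypothesis, which is automatic in our models.

Several ingredients are borrowed. The force we use is that of Ref. [4]. The conjugacy of horizon area and boost angle is known from canonical gravity [14]. The trapping of a growing geometric variable by radiative cooling has a precedent in wormhole formation [15].

As in Ref. [3], the mirror is classical and feels the expectation value of the force, curvature is neglected, and the collapse enters through an explicit time dependence of the action. Our Hamiltonian contains one term that is exponentially small in the area. This term is postulated, and we do not derive it from gravity.

Sections II and III fix the description of the collapse and of the field. In Section IV we determine the back reaction and introduce the action. Results (A) and (B) are proved in Section V. Section VI treats slowly decaying remnants and incident radiation. Two estimates are left to the Appendices. We set $\hbar=G=1$.

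## II. Gravitational collapse and red shift of the mirror

Let $u$ and $v$ be the retarded and advanced times. The mirror follows $(u,v)=(z^-(\tau),z^+(\tau))$, or $v=p(u)$, and the field lives in $v>p(u)$. A dot means $d/d\tau$. A prime means $d/du$, unless the function has another argument. Define
$$\phi=-\ln p',\qquad k=\phi' .\tag{2.1}$$
The mirror is at rest when $\phi=0$. There is a horizon, with a disconnected region behind it, when $p(\infty)<\infty$.

We describe a classical collapse with final surface gravity $\kappa_0$ by
$$k=\kappa_0\,\zeta(u),\qquad \phi=\kappa_0\,t,\qquad t(u)=\int_{-\infty}^u\zeta\,du .\tag{2.2}$$
The profile $\zeta$ is smooth and nondecreasing with bounded derivative. We require $\zeta=O(u^{-2})$ as $u\to-\infty$, and that $1-\zeta$ be integrable at $+\infty$. After the collapse $t$ is thus the retarded time up to a constant.

The HSY trajectory $p=-\kappa_0^{-1}\ln(K+e^{-\kappa_0u})$ has $\zeta=(1+K^{-1}e^{-\kappa_0u})^{-1}$. The Schwarzschild null shell has $\kappa_0u=-q-\ln q+\text{const}$ with $q=\kappa_0(v_H-v)$, which gives $\zeta=(1+q)^{-2}$. Both profiles are admissible.

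The underlying gravity theory supplies an equation of state $M(\Sigma)$, the mass as a function of the Bekenstein–Hawking entropy. We assume that it is smooth for $\Sigma\ge0$, with
$$M(0)=0,\qquad \kappa(\Sigma)\equiv2\pi\,\frac{dM}{d\Sigma}>0 .\tag{2.3}$$
In the dilaton model of HSY, $\kappa=2\lambda$ is constant. For the Schwarzschild hole we take
$$M=\frac{\sqrt{\Sigma+1}-1}{\sqrt{4\pi}},\qquad \kappa=\frac{\sqrt\pi}{2\sqrt{\Sigma+1}},\tag{2.4}$$
which is the law $\Sigma=4\pi M^2$ with the temperature kept finite at the Planck scale.

## III. Quantum field with moving boundary and unitarity

Consider $N$ massless scalar fields that vanish on the mirror, and put
$$n=\frac N{12},\qquad b=\frac N{48\pi}=\frac n{4\pi}.$$
For an incident flux $T_{++}$ the outgoing flux is [2]
$$F=p'^2\,T_{++}+b\,(k^2+2k').\tag{3.1}$$
Until the end of Section VI the incoming state is the vacuum. The entanglement entropy of the radiation emitted before $u$, measured from its vacuum value, is then [9, 16]
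$$S=n\phi .\tag{3.2}$$
Each field has the outgoing correlation
$$\langle\partial f(u)\,\partial f(\tilde u)\rangle=-\frac1{4\pi}\frac{p'(u)\,p'(\tilde u)}{[p(u)-p(\tilde u)-i0]^2}.\tag{3.3}$$
For constant $k=\pm\kappa$ this is thermal at temperature $\kappa/2\pi$. If $k$ stays within $\delta$ of that constant between $u$ and $\tilde u$, then $\phi$ is within $\delta|u-\tilde u|$ of a linear function. The thermal form then holds up to a factor between $e^{\pm4\delta|u-\tilde u|}$.

Vanishing of the late flux does not ensure unitarity, as uniform acceleration shows. We use the following criterion instead.

*If $\phi$ and $k$ are square integrable, then $\phi_m=\sup|\phi|$ is finite, $p$ maps the real line onto itself, and the mean number of particles created in each field obeys*
$$\mathcal N\le\pi^{-2}e^{4\phi_m}\,\|\phi\|_2\,\|k\|_2<\infty .\tag{3.4}$$
*The reflection $f\mapsto f\circ p$ is then implemented by a unitary operator in Fock space.*

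Criteria of this type are familiar for diffeomorphisms of the circle [17]. A direct proof is given in Appendix A.

## IV. Dynamical mirror with conserved energy and momentum

For a reparametrization invariant action only one of the two force equations is independent. Let $Q$ be the left-moving momentum of the mirror, that is, minus the momentum conjugate to $z^+$. Suppose the action is invariant under shifts of $z^+$. The HSY force for $N$ fields, together with the pressure of the incident flux, gives
$$Q'=p'T_{++}+b\,e^{\phi}\left[k'+(\tfrac12+\gamma)k^2\right]
=p'T_{++}+b\,(ke^\phi)'+b\,(\gamma-\tfrac12)\,k^2e^\phi .\tag{4.1}$$
The last term has a definite sign. Unless it vanishes, a mirror that begins and ends in inertial motion acquires left-moving momentum that the field has not supplied. Conservation therefore requires $\gamma=\frac12$. This is the force chosen in Ref. [4] for its simplicity, and we adopt it.

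This choice already removes the horizon from the HSY model. Its action is $\int d\tau\,\mu\sqrt{\dot z^+\dot z^-}$ with $\mu=m_0e^{-\lambda(z^++z^-)}>0$. Let $\tau$ be proper time and $r=\dot z^-=e^{\phi/2}$, so that $Q=-\mu r/2$ and $ke^\phi=2\dot r$. Including the force due to the $z^+$ dependence of $\mu$, the vacuum equation is
$$\frac d{d\tau}\left(2b\,\dot r+\tfrac12\mu r\right)=-\lambda\mu<0 .\tag{4.2}$$
Hence $r$ grows at most linearly in $\tau$. If $z^-=\int r\,d\tau$ diverges, so does $\tau$, and so does $z^+=\int d\tau/r$. No solution has a horizon.

That mirror does not come to rest, since its velocity is monotonic for every $\gamma$ [3]. An action depending on the velocity alone does no better. Eq. (4.1) then integrates to an autonomous first order equation for $\phi$, whose solutions are again monotonic. We therefore give the red shift a conjugate momentum $A$, interpreted as one quarter of the horizon area:
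$$I=\int d\tau\left[\frac{A\,\dot\phi}{2\pi}-H(A,\phi,z^-)\,\dot z^- -Q\,(\dot z^+-e^{-\phi}\dot z^-)\right].\tag{4.3}$$
This action is local and reparametrization invariant. Variation of $Q$ gives $p'=e^{-\phi}$. Variation of $A$ and $\phi$ gives, in the gauge $\tau=u$,
$$\phi'=2\pi\,\partial_AH,\qquad \frac{A'}{2\pi}=-\partial_\phi H-Qe^{-\phi}.$$
Eq. (4.1) integrates to $Q=P+bke^\phi$ with $P'=p'T_{++}$. The complete mirror equations are therefore
$$\phi'=2\pi\,\partial_AH,\qquad \frac{A'}{2\pi}=-\partial_\phi H-b\,\phi'-Pe^{-\phi}.\tag{4.4}$$
Without any approximation, the quantum back reaction has become a linear friction on the red shift.

It follows that
$$H'=\partial_uH-bk^2-Pke^{-\phi}.\tag{4.5}$$
Comparing with Eq. (3.1), we obtain the exact energy balance
$$\mathcal E'=\partial_uH+p'T_{++}-F,\qquad \mathcal E=H+P(1-e^{-\phi})-2bk .\tag{4.6}$$
The three terms in $\mathcal E'$ are the power supplied by the collapsing body, the incident power and the radiated power.

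Before the collapse $H$ vanishes, and a static initial state requires $P=0$. For the incoming vacuum $P$ then vanishes at all times.

## V. Model of complete evaporation

For $H=\zeta M(A)$ and $b=0$, Eq. (4.4) gives exactly the classical collapse (2.2). We add one term to the area, with a constant shift that sets the ground state at zero:
$$H=\zeta(u)\,M(\Sigma),\qquad \Sigma=A-1+e^{\,U(S)-A},\qquad S=n\phi .\tag{5.1}$$
Here $U$ is any smooth function with
$$U(0)=0,\qquad U''(0)>0,\qquad S\,U'(S)>0\quad(S\neq0).\tag{5.2}$$
Since $\min_A\Sigma=U(S)$, this function gives the entropy of the lightest hole that can carry entanglement $S$. For $U\simeq S$ the new term resembles the corrections due to replica wormholes [18]. Neither $U$ nor $M$ refers to the initial mass, which is an integration constant.

Introduce
$$x=A-U(S),\qquad ds=n\,\kappa(\Sigma)\,dt,$$
with $s=0$ at $t=0$. The variable $s$ counts the entropy that thermal emission at the instantaneous temperature would carry. With a subscript denoting $d/ds$, Eq. (4.4) becomes
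$$S_s=w\equiv1-e^{-x},\qquad x_s=-U'(S)-\tfrac12w .\tag{5.3}$$
Moreover
$$\Sigma=U(S)+x-1+e^{-x},\qquad \Sigma_s=-\tfrac12w^2,\qquad k=\zeta\kappa w .\tag{5.4}$$
The number of fields, the equation of state and the collapse profile have all dropped out of (5.3).

The initial data are $S=0$ and $x=x_0>0$, where $x_0-1+e^{-x_0}=\Sigma_0$. In the classical limit at fixed mass and $u$, one has $\Sigma_0\propto1/\hbar\to\infty$ while $s$ stays finite. Then $w\to1$ and $\kappa\to\kappa_0$, and (2.2) is recovered.

The end point can be determined in full generality. This is result (A).

*For every $\Sigma_0>0$ and all admissible $U$, $M$ and $\zeta$, the solution exists for all $u$. As $u\to\infty$, the quantities $\phi$, $k$, $\Sigma$ and $F$ vanish exponentially, and $p(u)=u-\Delta+O(e^{-\nu u})$ for some $\Delta$ and some $\nu>0$. The field is scattered unitarily, and all the energy supplied by the collapse is radiated.*

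To prove this, note that $\Sigma$ is nonincreasing and $U\ge0$. Eq. (5.4) then confines $x$ to an interval $|x|\le X$. Next,
$$(x+\tfrac12S)_s=-U'(S).\tag{5.5}$$
On any interval where $S>0$, the variable $S$ can thus grow by at most $4X$. Where $S<0$ it can fall by at most $4X$. Every orbit of (5.3) is therefore bounded, and exists for all $s>0$.

The limit set of an orbit is an invariant set on which $\Sigma$ is constant. On it $w=0$, hence $x=0$, hence $U'(S)=0$ and $S=0$. Every orbit thus tends to the origin. The linearized equation there is
$$S_{ss}+\tfrac12S_s+U''(0)\,S=0,$$
whose exponents have negative real parts. The approach is exponential in $s$. It is also exponential in $u$, because $\kappa$ lies between two positive constants on $[0,\Sigma_0]$.

In the far past $\phi=O(t)=O(|u|^{-1})$ and $k=O(u^{-2})$. Both are therefore square integrable on the whole line, and the criterion of Section III applies. Finally $\mathcal E(\pm\infty)=0$, so that Eq. (4.6) gives
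$$\int F\,du=\int\zeta'\,M(\Sigma)\,du .\tag{5.6}$$
The right side is the energy supplied by the collapse, which tends to $M(\Sigma_0)$ as the collapse is made short. This completes the proof.

All late correlations are those of a mirror fixed at $v=u-\Delta$. This includes the left-right correlation, which uniform acceleration does not reproduce.

The value $\gamma=\frac12$ is necessary for this end point. For any other value Eq. (4.4) still holds, but with $P'=b(\gamma-\frac12)k^2e^\phi$. Then $P$ moves monotonically away from zero. If $(A,\phi)$ tended to the ground state $(0,0)$, $A'$ would stay away from zero, a contradiction.

We next follow the whole history of a large hole. Suppose that $U'$ is periodic for $S\ge1$, with mean $a$ and bounds $0<a_-\le U'\le a_+$. A constant slope is a special case. In the following statement all constants, including those in $O(1)$, depend only on $U$.

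*For large $\Sigma_0$, the entropy $S$ rises to its maximum at $s_P=\Sigma_0/(a+\frac12)+O(1)$ and falls back to $1$ at a later time $s_f$. At all times*
$$S=\min\{2(\Sigma_0-\Sigma),\ \Sigma/a\}+O(1).\tag{5.7}$$
*There is a number $\rho>0$, given by Eq. (5.11), such that*
$$\Sigma=\begin{cases}\Sigma_0-\frac12s+O(1),&0\le s\le s_P,\\[2pt]
\Sigma_0-\frac12s_P-\frac\rho2(s-s_P)+O(1),&s_P\le s\le s_f .\end{cases}\tag{5.8}$$
*For $s\ge s_f$ one has $|S|+\Sigma\le Ce^{-\nu(s-s_f)}$.*

Hawking's law is $\Sigma_s=-\frac12$. Thus $\rho$ is the mean late luminosity in units of Hawking's.

Consider first the ascent, $x>0$. While $S\le1$, the derivative $x_s$ is bounded and $x$ is large, so $w\ge\frac12$. Afterwards $U'\ge a_-$. Throughout the ascent, therefore, $x_s\le-c$ with $c=\min(a_-,\frac14)$. It follows that $x$ vanishes at a finite $s_P$ and that
$$0<1-w\le e^{-c(s_P-s)}\qquad(s\le s_P).\tag{5.9}$$
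Integration gives $S=s+O(1)$ and $\Sigma=\Sigma_0-\frac12s+O(1)$. We also have $\Sigma\ge U(S)=aS+O(1)$, with $\Sigma=U(S)$ at $s_P$. This fixes $s_P$ and proves (5.7) on the ascent.

On the descent put $y=-w$. Eq. (5.3) gives
$$y_s=(1+y)(U'-\tfrac12y),\qquad y(s_P)=0 .$$
While $y\le a_-$ one has $y_s\ge a_-/2$. So $y$ reaches $a_-$ within two units of $s$, and then stays in $[a_-,2a_+]$ as long as $S\ge1$. In particular $x=-\ln(1+y)$ is bounded, and $\Sigma=aS+O(1)$. Since $S$ now decreases while $\Sigma_0-\Sigma$ increases, (5.7) holds on the descent too.

To find the rate, use $\xi=-S$ as the independent variable:
$$\frac{dy}{d\xi}=\left(1+\frac1y\right)\left(U'-\frac y2\right).\tag{5.10}$$
The $y$ derivative of the right side is $-\frac12-U'/y^2\le-\frac12$. Any two positive solutions thus approach each other at least as fast as $e^{-\xi/2}$. The interval $[2a_-,2a_+]$ is invariant, and the map over one period is a contraction on it. Hence there is a unique periodic solution $y_*$, to which $y$ converges exponentially. With $\langle\ \rangle$ denoting the average over a period,
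$$s-s_P=\langle1/y_*\rangle\,[S(s_P)-S]+O(1).$$
This proves (5.8), with
$$\rho=\frac{2a}{\langle1/y_*\rangle}.\tag{5.11}$$

At $s_f$ the state lies on the compact segment $S=1$, $-\ln(1+2a_+)\le x\le0$, which does not depend on $\Sigma_0$. Each of its points enters a fixed neighborhood of the origin in which the decay is exponential. By continuity and compactness the entry time is uniformly bounded. This proves the last assertion.

Eq. (5.9) also shows that, from the end of the collapse until shortly before $s_P$, $k$ equals $\kappa(\Sigma)$ to exponential accuracy. For a slowly varying $\kappa$, as in both of our examples, the early radiation is thermal at the Hawking temperature.

For a constant slope $U'=a$ the solution in the region $S\ge1$ is elementary:
$$S=s-2\ln\left[1+\frac1{2a}\,e^{(a+\frac12)(s-s_P)}\right]+\text{const}.\tag{5.12}$$
Here $y_*=2a$ and $\rho=4a^2$. At $s_P$, with the collapse over, Eq. (3.1) gives $F=-2nab\kappa^2$. This is the brief negative flux that Bianchi and Smerlak showed to be unavoidable [9].

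For $a=\frac12$ the late radiation is again thermal at the Hawking temperature, but $S$ follows $2\Sigma$. For $a=1$ it follows $\Sigma$, as Page requires, but the late luminosity is four times too large. This is the mismatch of Ref. [12].

A periodic slope removes the mismatch. Take
$$U'(S)=1+\epsilon\cos(S/\ell)\quad(S\ge1),\qquad \ell\ge100,\quad 0\le\epsilon\le0.99,\tag{5.13}$$
so that $a=1$. By (5.10), the periodic function $D=y_*-2U'$ obeys
$$\frac{dD}{d\xi}=-\frac12\left(1+\frac1{y_*}\right)D+2U'' .$$
Evaluating this at the extrema of $D$ gives $|D|\le4/\ell$. Consequently
$$\langle1/y_*\rangle\ge\left\langle\frac1{2U'+4/\ell}\right\rangle=\frac1{2\sqrt{(1+2/\ell)^2-\epsilon^2}} .$$
At $\epsilon=0.99$ the quantity under the root is at most $0.0603<\frac1{16}$, so $\langle1/y_*\rangle>2$. At $\epsilon=0$ we have $\langle1/y_*\rangle=\frac12$. The fixed point of the period map depends continuously on $\epsilon$. Some intermediate $\epsilon$ therefore gives $\langle1/y_*\rangle=2$, that is, $\rho=1$. This value depends only on $\ell$. It tends to $\sqrt{15}/4$ for large $\ell$, where $y_*\to2U'$ uniformly.

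With this choice we obtain result (B):
$$\Sigma=\Sigma_0-\tfrac12s+O(1),\qquad S=\min\{2(\Sigma_0-\Sigma),\,\Sigma\}+O(1),\tag{5.14}$$
valid up to $s_f=2\Sigma_0+O(1)$. After the Page time the emission consists of bursts, each releasing a fixed amount of entropy. It has Hawking's luminosity on average, though not his instantaneous temperature.

For the Schwarzschild law (2.4), insert (5.14) into $dt=2\sqrt{\Sigma+1}\,ds/(n\sqrt\pi)$. A bounded error in $\Sigma$ changes the integrand by $O((1+\Sigma)^{-1/2})$. For fixed $N$ and $s\le s_f$ we find
$$t=\frac{32}{N\sqrt\pi}\left(\Sigma_0^{3/2}-\Sigma^{3/2}\right)+O(\Sigma_0^{1/2}).\tag{5.15}$$
With $\Sigma\simeq4\pi M^2$ the leading term is $256\pi(M_0^3-M^3)/N$. The hole is gone at the Hawking lifetime, and the relaxation that follows takes a time independent of its mass.

## VI. Extension to slowly decaying remnants and incident radiation

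Result (A) also holds when $U$ is bounded. The hole then shrinks to a bounded mass before $S$ starts to fall, and releases its entropy slowly. We first derive a general restriction on this scenario.

After the collapse, Eq. (4.5) reads
$$H'=-\frac3{\pi N}\,S'^2 .\tag{6.1}$$
This holds for any mirror, whatever its dynamics. It is Eq. (3.1) written for the mass $H=\mathcal E+S'/2\pi$ used in Refs. [13, 19].

Consider a family of histories obeying (6.1), one for each maximal entropy $S_*>1$. Let $m(S_*)$ be the mass at the maximum. Let $\mathcal T(S_*)$ be the further time needed for $S$ to fall to $1$. Our hypothesis is
$$H\ge m(S)\quad\text{during the descent.}\tag{6.2}$$
It says that purification starts from the lowest mass available at the given entropy. It implies that $m$ is nondecreasing.

The hypothesis is automatic for any time-independent Hamiltonian in (4.3) whose only critical point in $A$, at fixed $\phi$, is a minimum. Indeed $k=0$ then forces $H=\min_AH$. In the model (5.1), with time measured by $t$, one has $m(S)=M(U(S))$.

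Result (C) is the following sum rule.

*Under (6.1) and (6.2),*
$$\int_1^\infty\frac{(S_*-1)\,dS_*}{\mathcal T(S_*)}\le\frac{2\pi N}3\,[\,m(\infty)-m(1)\,],\tag{6.3}$$
*and the constant $2\pi N/3$ cannot be lowered.*

For the proof put $\sigma=S-1$, $\sigma_*=S_*-1$ and $E(\sigma)=m(1+\sigma)$. If the descent is not monotonic, replace $\sigma$ by its running minimum. This minimum changes only at times when it equals $S-1$, so the following steps are unaffected. The Schwarz inequality and (6.1) give
$$\frac{\sigma_*^4}{4\mathcal T}=\frac1{\mathcal T}\left(\int\sigma\sigma'\,du\right)^2\le\int\sigma^2\sigma'^2\,du\le-\frac{\pi N}3\int\sigma^2H'\,du .$$
Integrate by parts, and use $\sigma'\le0$ together with (6.2):
$$-\int\sigma^2H'\,du=\sigma_*^2E(\sigma_*)+\int2\sigma\sigma'H\,du\le\sigma_*^2E(\sigma_*)-\int_0^{\sigma_*}2\sigma E\,d\sigma=\int_0^{\sigma_*}\sigma^2\,dE .$$
Hence
$$\frac{\sigma_*}{\mathcal T}\le\frac{4\pi N}{3\sigma_*^3}\int_0^{\sigma_*}\sigma^2\,dE .$$
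Integrating over $\sigma_*$ and exchanging the order of integration yields (6.3). The weighting is the one used for Knopp's inequality on harmonic means [20]. Sharpness is proved in Appendix B.

If the remnant mass $m$ is bounded, the integral in (6.3) must converge. For a Schwarzschild hole $S_*\simeq8\pi M_0^2$, so that $\mathcal T=O(M_0^4\ln M_0)$ is excluded. The minimal remnants of Ref. [13], with $\mathcal T\propto M_0^4$, escape this conclusion by violating (6.2). They all turn around at one mass and fall below it while still highly entangled.

Convergence is also sufficient. Let $\Theta(S)$ be smooth, positive, increasing and convex at large $S$, with $\ln\Theta'=o(\Theta)$. Then some bounded $U$ gives $\mathcal T(S_*)/\Theta(S_*)\to1$ if and only if
$$\int^\infty\frac{S\,dS}{\Theta(S)}<\infty .\tag{6.4}$$
Necessity is (6.3), and sufficiency is shown in Appendix B. The choice $\Theta=S^2(\ln S)^{1+\eta}$ gives the lifetime quoted in the Introduction.

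Finally, the absence of a horizon is stable against incident radiation of any energy. Let a continuous flux with $P_m=\int|T_{++}|\,dv<\infty$ arrive when $\zeta=1$. Assume that $m(S)\to\infty$ as $S\to\infty$, and that $m(S)e^{S/n}\to\infty$ as $S\to-\infty$. For our two equations of state this is compatible with (5.13), since $U$ is still free at negative $S$.

We have $|P|\le P_m$ and, by the growth assumption, $|1-e^{-\phi}|\le H/2P_m+C$. For a suitable constant $C_1$, the quantity $W=H+P(1-e^{-\phi})+C_1$ therefore satisfies $W\ge1+H/2$. By (4.5),
$$W'=-bk^2+P'(1-e^{-\phi})\le-bk^2+C_2|P'|\,W .$$
Since $\int|P'|\,du\le P_m$, Gronwall's inequality bounds $W$, and with it $A$ and $\phi$. The solution is global and every ray is reflected. The same inequality shows that $\int k^2du$ is finite. As $k'$ is bounded, $k\to0$.

The mirror may keep a recoil velocity. In contrast to Ref. [4], however, there is no critical energy above which it runs away.

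## Appendix A. Bound on the particle number

Square integrability of $\phi$ and $\phi'$ implies $\phi_m<\infty$, so that $e^{-\phi_m}\le p'\le e^{\phi_m}$. The squared one-particle norm is proportional to
$$\iint\frac{|f(u)-f(\tilde u)|^2}{(u-\tilde u)^2}\,du\,d\tilde u .$$
Hence $f\mapsto f\circ p$ is a bounded symplectic map with a bounded inverse.

Write it as $a^{\rm out}=\alpha a+\beta a^\dagger$, with $[a_\omega,a^\dagger_{\tilde\omega}]=\delta(\omega-\tilde\omega)$. Invertibility gives $\alpha^\dagger\alpha\ge1$. In the in-vacuum $\langle a^{\rm out}a^{\rm out}\rangle=\alpha\beta^T$. Therefore
$$\mathcal N={\rm tr}\,\beta\beta^\dagger\le\int_0^\infty\!\!\int_0^\infty|\langle a^{\rm out}_\omega a^{\rm out}_{\tilde\omega}\rangle|^2\,d\omega\,d\tilde\omega .$$

The correlation (3.3) differs from that of the vacuum by $-\partial_u\partial_{\tilde u}L/4\pi$, where
$$L(u,\tilde u)=\ln\frac{p(u)-p(\tilde u)}{u-\tilde u}.$$
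Using $a^{\rm out}_\omega=\sqrt{\omega/\pi}\int e^{i\omega u}f\,du$, we get
$$\langle a^{\rm out}_\omega a^{\rm out}_{\tilde\omega}\rangle=-\frac{\sqrt{\omega\tilde\omega}}{4\pi^2}\,\hat L(\omega,\tilde\omega),$$
with $\hat L$ the Fourier transform. The kernel $L$ is real and symmetric, and $2\omega\tilde\omega\le\omega^2+\tilde\omega^2$. Plancherel's formula then gives
$$\mathcal N\le\frac1{8\pi^2}\iint|\partial_uL|^2\,du\,d\tilde u .\tag{A.1}$$

Put $h=\tilde u-u$ and $\bar p=\int_0^1p'(u+\theta h)\,d\theta$. Then $\partial_uL=[\bar p-p'(u)]/(h\bar p)$, and
$$|\partial_uL|\le\frac{e^{2\phi_m}}{|h|}\int_0^1|\phi(u+\theta h)-\phi(u)|\,d\theta .$$
The $L^2$ norm in $u$ of the last integral is at most $\min(2\|\phi\|_2,\,|h|\,\|k\|_2)$. Integration over $h$ bounds the double integral in (A.1) by $8e^{4\phi_m}\|\phi\|_2\|k\|_2$. This is (3.4).

Shale's theorem [21] states that an invertible Bogoliubov transformation is unitarily implementable if and only if ${\rm tr}\,\beta\beta^\dagger<\infty$. The criterion follows.

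## Appendix B. Lifetime for bounded $U$

Let $U$ be concave for $S\ge1$, with a finite limit $U_\infty$.

Every $S_*>1$ occurs as a maximum. Indeed, integrate (5.3) backward from $S=S_*$, $x=0$. Then $x$ and $w$ increase, and $S$ reaches zero in a finite time with $x=x_0>0$.

By (5.5), $\frac12S_*=x_0-\int U'\,ds$, the integral being over the ascent. The part with $x\ge1$ is at most $U_\infty/(1-e^{-1})$. The part with $x\le1$ is at most $1$, because $U'\le-x_s$. Thus $S_*=2\Sigma_0+O(1)$.

On the descent, concavity gives
$$(2U'-y)_s\ge-\tfrac12(1+y)(2U'-y).$$
Hence $y\le2U'$ and $|x|=\ln(1+y)\le2U'$. Eq. (5.5) reads $U'\,ds=\frac12|dS|+d|x|$. Divide by $U'$ and integrate the last term by parts. The duration $\Delta s$ of the descent to $S=1$ then obeys
$$0\le\Delta s-\int_1^{S_*}\frac{dS}{2U'}\le2+2\ln\frac{U'(1)}{U'(S_*)} .\tag{B.1}$$

The same upper bound shows that the time spent in any fixed range $1\le S\le R$ is bounded independently of $S_*$. During the rest of the descent, $U(R)\le\Sigma\le U_\infty$. Since $R$ is arbitrary,
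$$\mathcal T=\frac{\Delta s}{n\,\kappa(U_\infty)}\,[1+o(1)]\qquad(S_*\to\infty).\tag{B.2}$$

Now let $\Theta$ satisfy (6.4). Convexity gives $\Theta\le2S\Theta'$ at large $S$, so $1/\Theta'$ is integrable and nonincreasing there. Choose
$$U'=\frac1{2n\,\kappa(1)\,\Theta'}$$
beyond a sufficiently large value of $S$. Continue $U$ to smaller $S$ so that it obeys (5.2), is concave for $S\ge1$, and has $U_\infty=1$. Eqs. (B.1) and (B.2) give $\mathcal T/\Theta\to1$.

To prove sharpness of (6.3), take $U(1)=1$ and $U'=\eta^2S^{-1-\eta}$ for $S\ge1$, with $\eta$ small. Then $U_\infty=1+\eta$, and $\kappa=\kappa(1)[1+O(\eta)]$ throughout the descent. Eq. (B.1) gives, uniformly in $S_*>1$,
$$\mathcal T\le\frac{S_*^{2+\eta}}{4n\,\kappa(1)\,\eta^2}\,[1+O(\eta)] .$$
Since $\int_1^\infty(S-1)S^{-2-\eta}\,dS=1/[\eta(1+\eta)]$, the left side of (6.3) is at least $4n\kappa(1)\eta\,[1+O(\eta)]$. The right side is
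$$\frac{2\pi N}3\cdot\frac{\kappa(1)\,\eta}{2\pi}\,[1+O(\eta)]=4n\,\kappa(1)\,\eta\,[1+O(\eta)] .$$
The ratio of the two sides tends to one as $\eta\to0$.
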